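# The 25 varieties of De Morgan bisemilattices: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lattice of varieties of De Morgan bisemilattices by a short argument that needs no structure theory and no computer. Paoli, Szmuc, Borzi and Zirattu state that this lattice has 23 elements. It has 25: their list misses two varieties, both arising from one six-element algebra. The proof also gives finite generators and a basis of at most two-variable identities, relative to the whole variety, for each of the 25.

## 1. Introduction

A *distributive bisemilattice* is an algebra with two semilattice operations $\wedge,\vee$, each distributing over the other. A *De Morgan bisemilattice* also has a unary operation satisfying
$$\neg\neg x\approx x,\qquad \neg(x\wedge y)\approx\neg x\vee\neg y,\qquad \neg(x\vee y)\approx\neg x\wedge\neg y .$$
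These algebras form a variety $\mathcal{DMBL}$. We write $V(X)$ for the variety generated by $X$.

### Previous results

Kalman [5] showed that the varieties of De Morgan lattices form a chain $\mathcal T\subset\mathcal{BA}\subset\mathcal{KL}\subset\mathcal{DML}$ (trivial, Boolean, Kleene, all). There are five varieties of involutive semilattices [1]. Randriamahazaka [9] represented De Morgan bisemilattices as De Morgan–Płonka sums of distributive lattices.

The only classification of all subvarieties of $\mathcal{DMBL}$ known to me is that of Paoli, Szmuc, Borzi and Zirattu [7, Theorem 5.3]. To state it, push negations down to the variables. A term $t$ then becomes a lattice term in *literals* $x,\neg x$; let $L(t)$ be the set of literals that occur. An identity $s\approx t$ is

- *regular* if both sides have the same variables;
- *balanced* if $L(s)=L(t)$;
- *bipolar* if each of $L(s)$ and $L(t)$ contains some complementary pair $x,\neg x$.

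For $\mathcal V\in\{\mathcal T,\mathcal{BA},\mathcal{KL},\mathcal{DML}\}$, the varieties $R(\mathcal V)$ and $B(\mathcal V)$ are defined by the regular and by the balanced identities of $\mathcal V$, respectively. The variety $Bip(\mathcal V)$ is defined by the identities of $\mathcal V$ that are balanced or bipolar, and $RBip(\mathcal V)$ by the regular ones among these.

The variety $Bip^-$ is defined by all bipolar identities together with the balanced identities of $\mathcal{DML}$. The regular ones among these define $RBip^-$, and the balanced ones define $B^-$.

The theorem of [7] says that these $4\cdot5+3=23$ varieties are distinct and exhaust the lattice. Its proof uses the representation theory of [9], an earlier description of the subdirectly irreducible algebras, the varieties of involutive semilattices, the Dudek–Graczyńska theorem [2], and a computer enumeration of $2^{11}$ sets of generators.

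### What is new

**The count of 23 is false**, so that statement cannot be proved as printed. Section 2 gives a direct counterexample. We prove the corrected classification in full: the 23 varieties are distinct, there are exactly two more, and all inclusions are determined. We also axiomatise every subvariety, whereas [7] axiomatises only some.

The proof (Section 3) consists of an embedding, three cases, and a table of eight identities. It uses none of the results above. Its only input is Kalman's theorem on bisemilattices without negation, which the appendix derives from the prime filter theorem. Section 4 matches our generators with the syntactic names of [7].

## 2. The theorem

Let $W=\{0,1,\infty\}$ be the lattice $0<1$ with an added element $\infty$ that is absorbing for both operations. It is a distributive bisemilattice, since each axiom has the same variables on both sides. Write $ab$ for the pair $(a,b)$, and make $U=W\times W$ a De Morgan bisemilattice by
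$$ab\wedge cd=(a\wedge c,\ b\vee d),\qquad ab\vee cd=(a\vee c,\ b\wedge d),\qquad \neg(ab)=ba .$$
This is the algebra of Ferguson's nine-valued matrix [3]. Put $\omega=\infty\infty$, and let $\mathcal G$ consist of the following eight subalgebras:
$$\begin{array}{lll}
B_2=\{01,10\}, & K_3=\{01,00,10\}, & M_4=\{0,1\}^2,\\
S_2=\{00,\omega\}, & S_3=\{0\infty,\infty0,\omega\}, & S_4=\{0,\infty\}^2,\\
A_5=U\setminus M_4, & A_6=A_5\cup\{00\}.
\end{array}$$
In [7], $M_4$ and $S_n$ are called $\mathbf{DM}_4$ and $\mathbf{IS}_n$. As usual, $\mathcal{BA}=V(B_2)$ and $\mathcal{KL}=V(K_3)$. The inclusions within $\mathcal G$ are generated by
$$B_2\subset K_3\subset M_4,\qquad S_2\subset S_4\subset A_6,\qquad S_3\subset S_4,\qquad S_3\subset A_5\subset A_6 .$$

Call $X\subseteq\mathcal G$ *closed* if it is a down-set under inclusion and satisfies

- **(C1)** if $B_2,S_3\in X$, then $A_5\in X$;
- **(C2)** if $K_3,S_4\in X$, then $A_6\in X$.

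**Theorem.**

1. The map $\mathcal V\mapsto\mathcal V\cap\mathcal G$ is an isomorphism from the lattice of subvarieties of $\mathcal{DMBL}$ onto the lattice of closed sets. Its inverse is $X\mapsto V(X)$.
2. Each subvariety is defined, relative to $\mathcal{DMBL}$, by those identities of Table 2 that it satisfies.
3. There are exactly 25 subvarieties, the entries of Table 1. Each is generated by the algebras labelling its row and column. One entry is contained in another exactly when both its row and its column are less than or equal to those of the other.

| | $\varnothing$ | $S_2$ | $S_3$ | $S_2,S_3$ | $S_4$ |
|---|---|---|---|---|---|
| $\varnothing$ | $\mathcal T$ | $R(\mathcal T)$ | $Bip(\mathcal T)$ | $RBip(\mathcal T)$ | $B(\mathcal T)$ |
| $A_5$ | | | $Bip^-$ | $RBip^-$ | $B^-$ |
| $A_6$ | | | | | $\mathcal N_1$ **(new)** |
| $B_2$ | $\mathcal{BA}$ | $R(\mathcal{BA})$ | $Bip(\mathcal{BA})$ | $RBip(\mathcal{BA})$ | $B(\mathcal{BA})$ |
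| $A_6,B_2$ | | | | | $\mathcal N_2$ **(new)** |
| $K_3$ | $\mathcal{KL}$ | $R(\mathcal{KL})$ | $Bip(\mathcal{KL})$ | $RBip(\mathcal{KL})$ | $B(\mathcal{KL})$ |
| $M_4$ | $\mathcal{DML}$ | $R(\mathcal{DML})$ | $Bip(\mathcal{DML})$ | $RBip(\mathcal{DML})$ | $B(\mathcal{DML})$ |

*Table 1. Rows increase from top to bottom, except that rows $A_6$ and $B_2$ are incomparable. Columns increase from left to right, except that columns $S_2$ and $S_3$ are incomparable.*

**A direct check that the list in [7] is incomplete.** The algebra $A_6$ satisfies $x\wedge\neg x\approx x\vee\neg x$: both sides equal $00$ at $x=00$, and $\omega$ elsewhere. So $V(A_6)$ is none of the 15 listed varieties that contain $\mathcal{BA}$. The other eight satisfy, by their definitions, the balanced and bipolar identity
$$(x\wedge\neg x)\wedge y\approx(x\wedge\neg x)\vee y .$$
In $A_6$, at $x=00$ and $y=1\infty$, its two sides are $0\infty$ and $1\infty$. Hence $V(A_6)$ is not among the 23.

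## 3. Proof

We use the following classical fact, proved in the appendix.

**Kalman's theorem** [6]. *The homomorphisms from a distributive bisemilattice to $W$ separate its points.*

**Lemma 1.** *Every subvariety of $\mathcal{DMBL}$ is generated by the subalgebras of $U$ that it contains.*

*Proof.* Let $A\in\mathcal{DMBL}$. If $h\colon A\to W$ preserves $\wedge$ and $\vee$, then $x\mapsto(h(x),h(\neg x))$ is a homomorphism $A\to U$, by the laws for $\neg$. These maps separate points. So $A$ is a subdirect product of subalgebras of $U$, each of which is a homomorphic image of $A$. ∎

We need three homomorphisms, each verified one coordinate at a time.

- The automorphism $\sigma$ of $U$ swaps the coordinates and then interchanges $0$ and $1$. In particular, it exchanges $00$ and $11$.
- The map $\pi\colon U\to S_4$ replaces each $1$ by $0$.
- Coordinatewise addition $M_4\times S_4\to U$ is given by $a+0=a$ and $a+\infty=\infty$.

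The last map shows that
$$D+I\in V(D,I)\quad\text{for all subalgebras } D\le M_4,\ I\le S_4. \tag{$*$}$$

**Lemma 2.** *Every subalgebra $C$ of $U$ generates the same variety as some subset of $\mathcal G$.*

*Proof.* Put $D=C\cap M_4$ and $E=C\cap A_5$. Negation exchanges $a\infty$ and $\infty a$, and their meet is $\omega$. So $E$ is one of $\varnothing,\{\omega\},S_3,\sigma S_3,A_5$.

*Case $D=\varnothing$.* Then $C=E$ is trivial or isomorphic to $S_3$ or $A_5$.

*Case $|D|=1$.* The element of $D$ is fixed by $\neg$, so after applying $\sigma$ if necessary, $D=\{00\}$. Since $00\wedge1\infty=0\infty$, we have $E\ne\sigma S_3$. Thus $C$ is $\{00\}$, $S_2$, $S_4$ or $A_6$.

*Case $|D|\ge2$.* Since $00\wedge11=01=\neg(10)$, the algebra $D$ is $B_2$, $K_3$, $\sigma K_3$ or $M_4$. Since $01\wedge1\infty=0\infty$ and $10\vee0\infty=1\infty$, the set $E$ is $\varnothing$, $\{\omega\}$ or $A_5$. Accordingly $I=\pi(C)$ is $\{00\}$, $S_2$ or $S_4$, and in each case $C=D+I$. As $D$ is a subalgebra and $I$ an image of $C$, $(*)$ gives $V(C)=V(D,I)$. ∎

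To separate varieties, put
$$x^-=x\wedge\neg x,\qquad x^+=x\vee\neg x,\qquad x\cdot y=x\wedge(x\vee y).$$
In $U$, the element $x\cdot y$ is obtained from $x$ by writing $\infty$ in each coordinate where $y$ has $\infty$.

| | Identity | Holds in | Fails in | At | Values of the sides |
|---|---|---|---|---|---|
| (1) | $x^-\cdot y\approx x^-$ | $M_4,A_5$ | $S_2$ | $x=00,\ y=\omega$ | $\omega,\ 00$ |
| (2) | $x\cdot\neg x\approx x$ | $M_4,S_2$ | $S_3$ | $x=0\infty$ | $\omega,\ 0\infty$ |
| (3) | $x^-\cdot y\approx x^-\cdot\neg y$ | $M_4,A_5,S_2$ | $S_4$ | $x=00,\ y=0\infty$ | $0\infty,\ \infty0$ |
| (4) | $x^-\approx x^+$ | $A_6$ | $B_2$ | $x=01$ | $01,\ 10$ |
| (5) | $x^-\wedge y^-\approx x^-\vee y^-$ | $A_6,B_2$ | $K_3$ | $x=00,\ y=01$ | $01,\ 00$ |
| (6) | $x^-\wedge y^+\approx x^-\cdot y^+$ | $A_6,K_3$ | $M_4$ | $x=00,\ y=11$ | $01,\ 00$ |
| (7) | $x\wedge y\approx x\vee y$ | $S_4$ | $A_5$ | $x=0\infty,\ y=1\infty$ | $0\infty,\ 1\infty$ |
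| (8) | $x^-\wedge y\approx x^-\cdot y$ | $S_4,A_5,B_2$ | $A_6$ | $x=00,\ y=\infty1$ | $\infty1,\ \infty0$ |

*Table 2.*

The column "Holds in" follows from these observations.

- In $M_4$ we have $x\cdot y=x$. In $K_3$ we have $x^-\le00\le y^+$. In $B_2$, the value of $x^-$ is always the least element.
- On $S_4$ the operations $\wedge,\vee,\cdot$ coincide. On $S_2$, moreover, $\neg x=x$.
- In $A_5$ we have $x^-=x^+=\omega$, which is absorbing. Hence in $A_6$ we have $x^-=x^+\in S_2$.

**Lemma 3.** *If $X$ is closed and $G\in\mathcal G\setminus X$, then some identity of Table 2 holds throughout $X$ and fails in $G$.*

*Proof.* No member of $X$ contains $G$. Each of (1)–(6) holds in every member of $\mathcal G$ that does not contain the algebra listed under "Fails in". This settles all cases except $G=A_5$ and $G=A_6$.

Let $G=A_5$. By (C1), $X$ omits $S_3$ or $B_2$. In the first case use (2). In the second, $X\subseteq\{S_2,S_3,S_4\}$; use (7).

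Let $G=A_6$. By (C2), $X$ omits $S_4$ or $K_3$. In the first case use (3). In the second, $X\subseteq\{S_2,S_3,S_4,A_5,B_2\}$; use (8). ∎

**Proof of the Theorem.** Let $\mathcal V$ be a subvariety. Lemmas 1 and 2 give $\mathcal V=V(\mathcal V\cap\mathcal G)$. The set $\mathcal V\cap\mathcal G$ is closed by $(*)$, because
$$A_5=B_2+S_3,\qquad A_6\subseteq K_3+S_4 .$$

Conversely, let $X$ be closed, and let $\mathcal V$ be the subvariety defined by the identities of Table 2 that hold throughout $X$. Lemma 3 gives $\mathcal V\cap\mathcal G=X$, and therefore $\mathcal V=V(X)$. Both maps preserve inclusion, so parts 1 and 2 follow.

For part 3, write a closed set as $c\cup Y$, where $c\subseteq\{S_2,S_3,S_4\}$ and $Y\subseteq P=\{A_5,A_6,B_2,K_3,M_4\}$. The set $c$ is one of five down-sets, whose maximal elements label the columns. Order $P$ by
$$A_5<A_6<K_3<M_4,\qquad A_5<B_2<K_3 .$$
Given $c$, closedness says exactly the following.

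- If $S_3\notin c$ (two columns), $Y$ is a down-set of the chain $B_2<K_3<M_4$. There are 4 choices.
- If $S_3\in c$ and $S_4\notin c$ (two columns), $Y$ is a down-set of the chain $A_5<B_2<K_3<M_4$. There are 5 choices.
- If $S_4\in c$ (one column), $Y$ is a down-set of $P$. There are 7 choices.

The total is $2\cdot4+2\cdot5+7=25$.

The maximal elements of $Y$ label the row, and $c\cup Y$ is the least closed set containing its row and column labels. Finally, $c\cup Y\subseteq c'\cup Y'$ holds exactly when $c\subseteq c'$ and each maximal element of $Y$ is less than or equal to one of $Y'$ in $P$. This is the stated order. The names of the entries are verified in Section 4. ∎

Rows (4) and (5) of Table 2 give single axioms for the two new varieties.

**Corollary.** *Relative to $\mathcal{DMBL}$, the variety $\mathcal N_1$ is defined by $x^-\approx x^+$, and $\mathcal N_2$ by $x^-\wedge y^-\approx x^-\vee y^-$. They are the largest subvarieties omitting $B_2$ and $K_3$, respectively.*

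## 4. The names in Table 1

The absorption law $x\cdot y\approx x$ holds in $M_4$ and fails in $S_2$ and $S_3$. So $\mathcal{DML}=V(M_4)$ by part 1 of the Theorem. The identities of $V(X)$ are those common to all members of $X$. The remaining names from [7] therefore follow from parts (a)–(c) below. Part (d) describes the identities of $\mathcal N_1$; those of $\mathcal N_2$ are the ones that also hold in Boolean algebras.

**Proposition.** *An identity $s\approx t$ holds*

- *(a) in $S_2$ iff it is regular, and in $S_4$ iff it is balanced;*
- *(b) in $S_3$ iff it is balanced or bipolar;*
- *(c) in $A_5$ iff it is bipolar, or is balanced and valid in $\mathcal{DML}$;*
- *(d) in $A_6$ iff it is balanced and $s,t$, as lattice terms in literals, agree under every map $L(s)\to\{0,1\}$ that is constant on $\{\ell\in L(s):\neg\ell\in L(s)\}$.*

*Proof.* An assignment in $U$ is the same as an arbitrary map $v$ from literals to $W$, with $x$ receiving the value $(v(x),v(\neg x))$. The first coordinate of the value of $t$ is $t[v]$, the value in $W$ of $t$ as a lattice term in literals. It equals $\infty$ exactly when $v$ takes the value $\infty$ on $L(t)$.

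(a) In $S_4$ the value of $t$ depends only on $L(t)$, and in $S_2$ only on the variables of $t$. Conversely, suppose the identity holds in $S_4$. Taking $v=0$ on $L(s)$ and $v=\infty$ elsewhere gives $L(t)\subseteq L(s)$, and symmetry gives equality. For $S_2$, take $v=0$ on the variables of $s$ and their negations instead.

(b), (c) In $A_5$, a term containing a complementary pair is constantly $\omega$. So bipolar identities hold in $A_5$ and $S_3$. Balanced identities hold in $S_3\subset S_4$, and those valid in $B_2$ hold in $A_5=B_2+S_3$.

Conversely, suppose the identity holds in $S_3$ and, say, $L(s)$ has no complementary pair. Every map $v\colon L(s)\to\{0,1\}$, extended by $\infty$, is an assignment in $A_5$. The zero map gives an assignment in $S_3$, which shows that $L(t)\subseteq L(s)$. So $L(t)$ has no complementary pair either, and by symmetry the identity is balanced.

If the identity also holds in $A_5$, then $s[v]=t[v]$ for all these $v$. So $s$ and $t$ are equal as distributive lattice terms in literals, and the identity is valid in $\mathcal{DML}$.

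(d) Since $S_4\subset A_6$, we may assume $L(s)=L(t)=L$. An element $u\in U$ is determined by the first coordinates of $u$ and $\sigma u$. So the identity holds in $A_6$ exactly when $s[v]=t[v]$ for all assignments in $A_6$ and all assignments in $\sigma A_6=A_5\cup\{11\}$. If $v$ takes the value $\infty$ on $L$, both sides are $\infty$. The restrictions to $L$ of the other assignments are precisely the maps in (d), with constant $0$ for $A_6$ and constant $1$ for $\sigma A_6$. ∎

## 5. Relation to earlier work

**Where the two varieties were lost.** Theorem 5.2 of [7] asserts that a subdirectly irreducible algebra with index semilattice $S_4$ generates the same variety as $S_4$ together with its bottom fibre. For $A_6$ the bottom fibre is $\{00\}$. The assertion would give $V(A_6)=V(S_4)$, contrary to row (7) of Table 2.

The algebra $A_6$ is indeed subdirectly irreducible. Its proper quotients satisfy (4) and have at most five elements. By the proofs of Lemmas 1 and 2 they lie in $V(A_5,S_4)$, which omits $A_6$. In effect, [7] applies the argument of the third case of Lemma 2 to the second case, where $C=D+I$ can fail.

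**Credit for ingredients.**

- That $U$ generates $\mathcal{DMBL}$ as a quasivariety is due to Paoli, Szmuc and Zirattu, as reported in [7, Section 5]. The proof of Lemma 1 recovers this by the standard twist-product embedding.
- The addition map is Zach's epimorphism [10] from Fine's sixteen-valued matrix [4] onto Ferguson's.
- Rule (C1), and identities (1)–(7) or close variants, appear in [7]. So do parts (a)–(c) of the Proposition; part (a) is older.

## Appendix: proof of Kalman's theorem

The argument uses Płonka's partition operation [8]. Let $A$ be a distributive bisemilattice. The operation $x\cdot y=x\wedge(x\vee y)=x\vee(x\wedge y)$ is idempotent and self-dual. Distributivity gives
$$\begin{aligned}
x\cdot(y\wedge z)&=(x\vee(x\wedge y))\wedge(x\vee(x\wedge z))\\
&=x\vee(x\wedge y)\vee(x\wedge z)\vee(x\wedge y\wedge z)=(x\cdot y)\cdot z,\\
(x\vee y)\cdot z&=x\vee y\vee(x\wedge z)\vee(y\wedge z)=(x\cdot z)\vee(y\cdot z).
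\end{aligned}$$
Dually, $x\cdot(y\vee z)=(x\cdot y)\cdot z$ and $(x\wedge y)\cdot z=(x\cdot z)\wedge(y\cdot z)$. In particular $(x\cdot y)\cdot y=x\cdot y$, so
$$x\cdot(y\cdot z)=((x\cdot y)\cdot y)\cdot z=(x\cdot y)\cdot z=(x\cdot z)\cdot y .$$

Let $a\ne b$ in $A$, and put $F=\{x:a\cdot x=a\}$. By these identities, each of $x\wedge y\in F$ and $x\vee y\in F$ is equivalent to $a\cdot x\cdot y=a$, and hence to $x,y\in F$. Thus $F$ is a subalgebra containing $a$. Moreover, any homomorphism $F\to\{0,1\}$, extended by $\infty$, is a homomorphism $A\to W$.

If $a\cdot b\ne a$, the extension of the zero map separates $a$ from $b$. By symmetry we may therefore assume that $a\cdot b=a$ and $b\cdot a=b$.

The map $r(x)=x\cdot a$ is a homomorphism, and for $x,y\in F$,
$$r(x)\cdot r(y)=r(x\cdot y)=x\cdot(a\cdot y)=r(x).$$
So $r(F)$ satisfies both absorption laws and is a distributive lattice. By the prime filter theorem, some homomorphism $g\colon r(F)\to\{0,1\}$ separates $r(a)=a$ from $r(b)=b$. Extending $g\circ r|_F$ by $\infty$ gives the required map. ∎
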